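\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Multi-time statistics of the real Ginibre evolution]{Multi-time statistics of real eigenvalues for the real Ginibre evolution}
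\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real eigenvalues of Brownian motion on real $N\times N$ matrices and determine their microscopic joint law at any number of times, at every point of the bulk. This solves a problem of Tribe and Zaboronski, who computed the two-point spin correlation at the origin. The $k$-point spin correlation converges to an explicit integral over two $k\times k$ matrices, in which space and time enter only through the quantities $(x_i-x_j)^2+|t_i-t_j|$. We realise the limiting process as the set of sign changes of an infinite random determinant and find its short-time behaviour. Although the limit is a Pfaffian point process at each fixed time, we prove that it has no extended Pfaffian kernel.
\end{abstract}

\maketitle

\section{Introduction and main results}

Each Gaussian ensemble of random matrix theory is the fixed-time law of a matrix-valued Brownian motion, and one may ask for the joint law of its eigenvalues at several times. For complex Hermitian matrices the answer is classical. The eigenvalues form the diffusion found by Dyson \cite{Dy62}, and their space-time correlations are determinants built from a single extended kernel \cite{EM98}.

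The situation is different for the real Ginibre ensemble (GinOE), whose entries are independent standard real Gaussians; see \cite{BF25} for a review. A GinOE matrix of size $N$ has on average about $\sqrt{2N/\pi}$ real eigenvalues, spread evenly over $(-\sqrt N,\sqrt N)$ \cite{EKS94}. They form a Pfaffian point process \cite{FN07,BS09,SW08}. The associated dynamics is the \emph{real Ginibre evolution} $M(t)$, the $N\times N$ matrix of independent standard Brownian motions. Under this evolution two real eigenvalues can collide and leave the real axis, and a conjugate pair can land on it.

Tribe and Zaboronski \cite{TZ11} discovered that the large-$N$ law of the real eigenvalues at a fixed time is also the law of annihilating Brownian motions at a fixed time. They conjectured that the agreement extends to all multi-time correlations. For annihilating Brownian motions, these correlations are given by an extended Pfaffian kernel \cite{TYZ12}.

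To describe what happened next, fix a bulk point $a\in(-1,1)$ and write
\begin{equation}\label{def MN}
\kappa:=1-a^2,\qquad M_N(t):=M\Big(1+\frac{t}{\kappa N}\Big)-a\sqrt N\,I,\qquad t\ge0 .
\end{equation}
Let $\Xi_N(t)$ be the set of real eigenvalues of $M_N(t)$, which we identify with its counting measure. The \emph{spin variables} are
\begin{equation}
\sigma_N(x,t):=\sgn\det\big(M_N(t)-xI\big).
\end{equation}
The product $\sigma_N(x,t)\sigma_N(y,t)$ gives the parity of the number of real eigenvalues between $x$ and $y$. In our normalisation, the main result of \cite{TZ14} states that for $a=0$,
\begin{equation}\label{TZ two point}
\lim_{N\to\infty}\E\big[\sigma_N(x,s)\,\sigma_N(y,t)\big]=\erfc\sqrt{\frac{(x-y)^2+|s-t|}{2}} .
\end{equation}
This disproved the conjecture of \cite{TZ11} and left the true limit unidentified. In the same paper, the fixed-time correlations were expressed as integrals over the symmetric space $U(k)/USp(k)$, and the authors suggested that this representation has a multi-time generalisation \cite[Section II]{TZ14}. The fixed-time theory was developed further in \cite{TZ23}, and simulations of time correlations appear in \cite{GPT16}. As far as we know, \eqref{TZ two point} is still the only microscopic multi-time correlation of these real eigenvalues that has been computed.

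There has been more progress for complex matrices. Mesoscopic space-time fluctuations were obtained in \cite{BCH24}, and microscopic two-time correlations are studied in \cite{FL26,Fy26}. The real eigenvalues of $M(t)$ pose two particular difficulties:
\begin{itemize}
\item their number is random and changes with time;
\item matrices at different times have different eigenvectors, so the successive Householder reductions used at a fixed time in \cite{TZ14,TZ23} are not available.
\end{itemize}

\medskip

We now state our results. Let $k$ be even. Let $Q$ be the inverse of $G^TG$, where $G$ is a $k\times k$ GinOE matrix. Let $W:=UJU^T$, where $U$ is Haar distributed on $U(k)$ and $J$ is block diagonal with blocks $J_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $W$ is a uniformly distributed antisymmetric unitary matrix. Given points $u=(u_1,\dots,u_k)$ of a Euclidean space, define the antisymmetric $k^2\times k^2$ matrix
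\begin{equation}\label{def Omega}
\Omega_{bi,cj}:=W_{ij}\Big(\delta_{bc}+\langle u_i-u_b,\,u_j-u_c\rangle\,Q_{bc}\Big),\qquad 1\le b,i,c,j\le k,
\end{equation}
where the pairs $(b,i)$ are ordered lexicographically. We set
\begin{equation}\label{def Psi}
\Psi(Q;u):=\E_W\bigg[\frac{\Pf\Omega}{(\Pf W)^k}\exp\Big(-\frac14\sum_{i,j=1}^k|u_i-u_j|^2\big(|W_{ij}|^2-Q_{ij}(Q^{-1})_{ij}\big)\Big)\bigg]
\end{equation}
and
\begin{equation}\label{def S}
S_k(u_1,\dots,u_k):=\E_Q\,\Psi(Q;u).
\end{equation}
The integrability of $\Psi(\,\cdot\,;u)$ is part of the following theorem.

\begin{thm}[\textbf{Multi-time spin correlations}]\label{Thm_spin}
Let $a\in(-1,1)$, let $k$ be even, and let $(x_1,t_1),\dots,(x_k,t_k)\in\R\times[0,\infty)$. Then
\begin{equation}
\lim_{N\to\infty}\E\Big[\prod_{i=1}^k\sigma_N(x_i,t_i)\Big]=S_k(u_1,\dots,u_k),
\end{equation}
where $u_1,\dots,u_k$ are any points of a Euclidean space such that
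\begin{equation}\label{metric}
|u_i-u_j|^2=(x_i-x_j)^2+|t_i-t_j| .
\end{equation}
\end{thm}

Such points always exist, and the limit does not depend on $a$. For $k=2$ we recover \eqref{TZ two point}, see Example~\ref{Ex_two point}. The average over $W$ is the integral over $U(k)/USp(k)$ found at a fixed time in \cite{TZ14}.

Next we describe the limiting process. Let $s_1\le\dots\le s_N$ be the singular values of a GinOE matrix. By the hard edge limit theorem \cite[Theorem 1]{RR09}, the variables
\begin{equation}\label{def r}
r^{(N)}_j:=\frac1{\sqrt N\,s_j},\qquad j=1,2,\dots,
\end{equation}
converge in finite-dimensional distributions to a random sequence $r_1\ge r_2\ge\dots>0$. Let $\Gamma$ be an infinite array of standard Gaussians and $B(t)$ an infinite array of standard Brownian motions. All entries are independent of each other and of $r$. Define
\begin{equation}\label{def Fxt}
\mathcal F(x,t):=\lim_{n\to\infty}\det\Big[\delta_{ij}+r_i\big(x\,\Gamma_{ij}+B_{ij}(t)\big)\Big]_{i,j=1}^n .
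\end{equation}
For each $t$, the limit exists in probability and is a non-zero entire function of $x$. Let $\Xi(t)$ be the set of real points at which $\mathcal F(\,\cdot\,,t)$ changes sign.

\begin{thm}[\textbf{Bulk scaling limit}]\label{Thm_process}
For any $a\in(-1,1)$ and $t_1,\dots,t_m\ge0$, we have
\begin{equation}
\big(\Xi_N(t_1),\dots,\Xi_N(t_m)\big)\longrightarrow\big(\Xi(t_1),\dots,\Xi(t_m)\big)
\end{equation}
in distribution for the vague topology. The law of the limit is determined by the functions $S_k$. It is invariant under translations and reflections of space and of time.
\end{thm}

At short times, the correlations of $\Xi$ have an elementary form.

\begin{thm}[\textbf{Short-time correlations}]\label{Thm_short}
Let $0\le t_0<\dots<t_m$. For $\eps>0$, define a measure on $\R^{m+1}$ by
\[
\nu_\eps(A):=\frac1\eps\,\E\,\#\Big\{x\in\Xi(\eps^2t_0)\times\dots\times\Xi(\eps^2t_m):\ x/\eps\in A\Big\}.
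\]
As $\eps\to0$, it converges in total variation on bounded sets to the measure with density
\begin{equation}\label{short density}
f(y)=\frac{\Gamma(\frac m2+1)}{\sqrt{2\pi}}\prod_{i=1}^m\frac1{\sqrt{\pi(t_i-t_{i-1})}}\,\bigg(1+\sum_{i=1}^m\frac{(y_i-y_{i-1})^2}{t_i-t_{i-1}}\bigg)^{-\frac m2-1}.
\end{equation}
\end{thm}

\begin{rem}[\textbf{Random diffusivity}]
The density \eqref{short density} says that over short times a typical point moves like a standard Brownian motion divided by an independent variable $\chi$ with density $ye^{-y^2/2}$ on $(0,\infty)$. The diffusive behaviour suggested in \cite{TZ14} therefore holds with a random coefficient $\chi^{-2}$ of infinite mean. This agrees with the law of the eigenvector self-overlap at a real GinOE eigenvalue, found by Fyodorov \cite{Fy18}. See \cite{BD20} for the relation between overlaps and eigenvalue motion in the complex case.
\end{rem}

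After the failure of the conjecture of \cite{TZ11}, one might still hope that $\Xi$ is described by some other extended kernel. We call a point process \emph{Pfaffian} if its correlation functions are $\Pf[\mathcal K(p_i,p_j)]$ for a complex $2\times2$ matrix kernel with $\mathcal K(p,q)=-\mathcal K(q,p)^T$. No regularity of $\mathcal K$ is assumed, and determinantal processes are included.

\begin{thm}[\textbf{Absence of an extended kernel}]\label{Thm_not Pf}
For every sufficiently small $\delta>0$, the point process
\[
\bigcup_{j=0}^7\ \Xi(j\delta)\times\{j\}\ \subset\ \R\times\{0,1,\dots,7\}
\]
is not Pfaffian. Here correlation functions are taken with respect to the product of Lebesgue and counting measure.
\end{thm}

The main ingredient of the proofs is Proposition~\ref{Prop_signs}, which computes the sign correlations of a general family of correlated Gaussian determinants. It shows that a shift by a multiple of the identity is asymptotically indistinguishable from the addition of a small independent GinOE matrix. Consequently, the sets $\Xi(t)$ are sections of one isotropic random hypersurface by parallel lines. Theorems~\ref{Thm_short} and~\ref{Thm_not Pf} are deduced from this geometric picture. All convergence statements concern finitely many times, and we do not treat the edges $a=\pm1$.

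\subsection*{Plan of the paper}
Section~\ref{Section_objects} discusses the function $S_k$ and constructs the infinite determinant. In Section~\ref{Section_proof main} we state four auxiliary results and derive the theorems from them. These results are proved in Section~\ref{Section_derivations}. Appendix~\ref{Appendix} contains the fixed-time facts and the duality formula that we use.

\section{The limiting objects}\label{Section_objects}

\subsection{The function $S_k$}
Since
\[
2\langle u_i-u_b,u_j-u_c\rangle=|u_i-u_c|^2+|u_b-u_j|^2-|u_i-u_j|^2-|u_b-u_c|^2,
\]
the function $S_k$ depends only on the mutual distances of its arguments. If all the points coincide, then $\Omega=I_k\otimes W$ and $\Psi\equiv1$. The law of $Q$ is the inverse Wishart law on positive definite matrices, with density proportional to
\begin{equation}\label{inverse Wishart}
(\det Q)^{-k-\frac12}\,e^{-\frac12\Tr Q^{-1}} .
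\end{equation}

\begin{ex}\label{Ex_two point}
For $k=2$, we have $|W_{12}|=1$ and $\Pf\Omega=W_{12}^2$. Moreover $Q_{12}(Q^{-1})_{12}=-\cot^2\theta$, where $\theta$ is the angle between the two columns of $G$. This angle is uniform, so a standard integral for $\erfc$ gives
\begin{equation}\label{S2}
S_2(u_1,u_2)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{|u_1-u_2|^2}{2\sin^2\theta}\Big)\,d\theta=\erfc\Big(\frac{|u_1-u_2|}{\sqrt2}\Big).
\end{equation}
\end{ex}

\subsection{The infinite determinant}
Fix $d\ge1$. Let $\Gamma_1,\dots,\Gamma_d$ be independent copies of $\Gamma$, and put $\Gamma(u):=\sum_lu^l\Gamma_l$ for $u=(u^1,\dots,u^d)\in\C^d$. For a finitely supported real sequence $q$, let
\[
F_q(u):=\det\big(I+\diag(q)\Gamma(u)\big)=\sum_{E}q^E\det\Gamma(u)_E,\qquad q^E:=\prod_{j\in E}q_j ,
\]
where $E$ runs over finite sets of positive integers and $\Gamma(u)_E$ is the principal submatrix. We equip the entire functions on $\C^d$ with locally uniform convergence. The next proof uses the orthogonality of principal minors, as in \cite{BCG22}.

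\begin{lem}\label{Lem_F}
The map $q\mapsto F_q$ extends to a map from $\ell^2$ to random entire functions which is continuous in probability. Moreover $r\in\ell^2$ almost surely, and the sequence $r^{(N)}$, extended by zeros, converges to $r$ in distribution in $\ell^2$.
\end{lem}

\begin{proof}
The entries of $\Gamma(u)$ are independent and centred, with second absolute moment $|u|^2$. Hence the monomials occurring in the principal minors are mutually orthogonal, and
\begin{equation}\label{L2 F}
\E|F_q(u)-F_{q'}(u)|^2=\sum_E|E|!\,|u|^{2|E|}\,\big(q^E-q'^E\big)^2 .
\end{equation}
For any $R>0$ and $n\ge1$,
\[
\sum_E|E|!\,R^{|E|}(q^E)^2=\int_0^\infty e^{-s}\prod_j(1+sRq_j^2)\,ds\le\int_0^\infty e^{-s}\big(1+sR\|q\|^2\big)^n e^{sR\sum_{j>n}q_j^2}\,ds .
\]
On a compact subset of $\ell^2$ we can choose $n$ so that $R\sum_{j>n}q_j^2\le\frac12$ throughout, and the sum is then uniformly bounded. As $R$ is arbitrary, the terms of \eqref{L2 F} with $|E|$ large are negligible, uniformly for bounded $u$ and for $q,q'$ in a compact set. The terms with $|E|=p$ contribute at most $|u|^{2p}\|q^{\otimes p}-q'^{\otimes p}\|^2$. Together with the mean value inequality for holomorphic functions, this proves the first assertion.

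For the second, let $2\le n<N$, and let $G'$ be a GinOE matrix with $n$ columns deleted. Cauchy interlacing and the formula for the mean of an inverse Wishart matrix give
\[
\E\sum_{j>n}\big(r_j^{(N)}\big)^2\le\frac1N\,\E\Tr(G'^TG')^{-1}=\frac{N-n}{N(n-1)}\le\frac1{n-1}.
\]
This upgrades finite-dimensional convergence to convergence in $\ell^2$.
\end{proof}

We write $F:=F_r$, with $r$ independent of the arrays, and regard $F$ as a real analytic function on $\R^d$. Note that $F(0)=1$. Given finitely many times $t_i\ge0$, we can choose $d$ and $w_i\in\R^{d-1}$ such that $\langle w_i,w_j\rangle=\min(t_i,t_j)$. The points $u_i=(x_i,w_i)$ then satisfy \eqref{metric}. By comparing covariances, we see that the limit \eqref{def Fxt} exists and that
\begin{equation}\label{F embedding}
\big(\mathcal F(\,\cdot\,,t_i)\big)_i\overset{d}{=}\big(F(\,\cdot\,,w_i)\big)_i .
\end{equation}
For $w\in\R^{d-1}$, we denote by $\Xi_w$ the set of sign changes of $x\mapsto F(x,w)$.

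\section{Proof of main results}\label{Section_proof main}

We first state the auxiliary results. Their proofs are postponed to Section~\ref{Section_derivations}.

\begin{prop}[\textbf{Signs of correlated determinants}]\label{Prop_signs}
Let $a\in(-1,1)$, let $k$ be even, and let $u_i=(x_i,w_i)\in\R\times\R^d$ for $i=1,\dots,k$. Let $G_0,\dots,G_d$ be independent GinOE matrices of size $N$, and put
\begin{equation}\label{def X}
X_i:=G_0+\frac1{\sqrt{\kappa N}}\sum_{l=1}^dw_i^l\,G_l-(a\sqrt N+x_i)I .
\end{equation}
Then $\Psi(\,\cdot\,;u)$ is integrable for the law of $Q$, and
\[
\lim_{N\to\infty}\E\Big[\prod_{i=1}^k\sgn\det X_i\Big]=S_k(u_1,\dots,u_k).
\]
\end{prop}

\begin{prop}[\textbf{Signs of the infinite determinant}]\label{Prop_F}
For each $u\in\R^d$, we have $F(u)\ne0$ almost surely. For even $k$ and $u_1,\dots,u_k\in\R^d$,
\[
\E\Big[\prod_{i=1}^k\sgn F(u_i)\Big]=S_k(u_1,\dots,u_k).
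\]
\end{prop}

Let $\Sigma$ be the closed set of points of $\R^d$ in every neighbourhood of which $F$ takes both signs. We call a line \emph{regular} if, near each of its points in $\Sigma$, the set $\Sigma$ is a smooth hypersurface transversal to the line. If $\R\times\{0\}$ is regular and $(x,0)\in\Sigma$, then near this point $\Sigma$ is the graph $\{(h_x(w),w)\}$ of a smooth function with $h_x(0)=x$.

\begin{lem}[\textbf{The isotropic hypersurface}]\label{Lem_surface}
Let $d\ge2$.
\begin{itemize}
\item[(i)] The law of $\Sigma$ is invariant under Euclidean isometries.
\item[(ii)] A given line is almost surely regular, and its intersection with $\Sigma$ is almost surely the set of sign changes of $F$ along it.
\item[(iii)] Let $g$ be a standard Gaussian vector in $\R^{d-1}$, and let $\chi$ be independent of $g$ with density $ye^{-y^2/2}$ on $(0,\infty)$. For bounded measurable $\psi$,
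\[
\E\sum_{x\in\Xi_0\cap[0,1]}\psi\big(\nabla h_x(0)\big)=\frac1{\sqrt{2\pi}}\,\E\,\psi(g/\chi).
\]
\end{itemize}
\end{lem}

The last ingredient is algebraic. That the correlations of Pfaffian processes on a finite set lie in an algebraic variety of small dimension goes back to Borodin and Rains \cite{BR05}. Polynomial relations among principal minors were used in \cite{GP23} to show that a process is not determinantal.

\begin{lem}[\textbf{A Pfaffian test}]\label{Lem_test}
There is a non-zero homogeneous polynomial $\Phi$ in the $127$ variables $(v_S)$, indexed by the non-empty sets $S\subset\{1,\dots,7\}$, with the following property. Let $\mathcal T$ be a finite set disjoint from $\{1,\dots,7\}$, and let $\mathcal K$ be a complex antisymmetric matrix with $2\times2$ blocks indexed by $\{1,\dots,7\}\cup\mathcal T$. Then for all $z\in\C^{\mathcal T}$, the polynomial $\Phi$ vanishes at
\begin{equation}\label{def vS}
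v_S=\sum_{T\subset\mathcal T}\Big(\prod_{j\in T}z_j\Big)\Pf\mathcal K_{S\cup T}.
\end{equation}
\end{lem}

We can now prove the theorems.

\begin{proof}[Proof of Theorem~\ref{Thm_spin}]
Choose $w_i$ with $\langle w_i,w_j\rangle=\min(t_i,t_j)$. The matrices $M_N(t_i)-x_iI$ then have the same joint law as the matrices \eqref{def X}, and Proposition~\ref{Prop_signs} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_process}]
By \eqref{EKS limit}, we have $\E\,\Xi_N(t)(I)\to|I|/\sqrt{2\pi}$ for every bounded interval $I$. The sequence is therefore tight. Let $(\Xi'_1,\dots,\Xi'_m)$ be a subsequential limit. By Fatou's lemma, each $\Xi'_i$ has intensity at most $1/\sqrt{2\pi}$. In particular it has no fixed atoms, so the numbers of points in finitely many intervals converge jointly in distribution.

Almost surely,
\[
(-1)^{\Xi_N(t)((x,y])}=\sigma_N(x,t)\sigma_N(y,t),\qquad(-1)^{\Xi(t)((x,y])}=\sgn\big(\mathcal F(x,t)\mathcal F(y,t)\big).
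\]
Theorem~\ref{Thm_spin}, Proposition~\ref{Prop_F} and \eqref{F embedding} show that the parities of $\Xi'_i(I)$, for all $i$ and all intervals $I$, have the same joint law as those of $\Xi(t_i)(I)$.

We next check that $\Xi'_i$ is simple. By \eqref{S2},
\[
2\,\Prob\big(\Xi_i'(I)\ge2\big)\le\E\,\Xi_i'(I)-\Prob\big(\Xi_i'(I)\text{ is odd}\big)\le\frac{|I|}{\sqrt{2\pi}}-\frac12\erf\Big(\frac{|I|}{\sqrt2}\Big)=O(|I|^3).
\]
Summing over fine partitions of a bounded interval excludes multiple points.

For a simple locally finite configuration, the number of points in $I$ is the increasing limit of the number of cells with odd count in the dyadic partitions of $I$. Thus the parities determine the joint law, and $(\Xi'_i)_i\overset d=(\Xi(t_i))_i$. The invariance properties follow from \eqref{metric}.
\end{proof}

The last paragraph of this proof, combined with Proposition~\ref{Prop_F} and \eqref{S2}, gives two further facts. First, $\Xi(t)$ and $\Xi_w$ have intensity $1/\sqrt{2\pi}$. Second,
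\begin{equation}\label{sections}
\big(\Xi(t_i)\big)_i\overset d=\big(\Xi_{w_i}\big)_i\qquad\text{whenever }|w_i-w_j|^2=|t_i-t_j|\text{ for all }i,j .
\end{equation}
We also note that, by the factorial moment bound \eqref{factorial}, for each $p\ge2$,
\begin{equation}\label{two points}
\E\Big[\Xi(t)(I)^p\,\ind\{\Xi(t)(I)\ge2\}\Big]\le C_p|I|^2,\qquad|I|\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm_short}]
The case $m=0$ is the value of the intensity, so let $m\ge1$. By translation invariance, $\nu_\eps$ is the product of Lebesgue measure in $y_0$ and a measure $\pi_\eps$ in the variables $(y_i-y_0)_{i=1}^m$, where
\[
\pi_\eps(A)=\E\,\#\Big\{x\in\prod_{i=0}^m\Xi(\eps^2t_i):\ x_0\in[0,1],\ \Big(\frac{x_i-x_0}\eps\Big)_{i=1}^m\in A\Big\}.
\]
Fix $R>0$. In what follows, all measures on $\R^m$ are restricted to $[-R,R]^m$.

Take $d=m+2$ and $w_0=0$. Choose linearly independent $w_1,\dots,w_m\in\R^{m+1}$ with $\langle w_i,w_j\rangle=\min(t_i,t_j)-t_0$. By \eqref{sections}, we may replace $\Xi(\eps^2t_i)$ by $\Xi_{\eps Ow_i}$ for any $O\in O(m+1)$. Let $\widehat\pi_\eps$ be the random measure obtained by making this replacement in the count above and averaging over Haar measure in $O$. Then $\E\,\widehat\pi_\eps=\pi_\eps$.

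By Lemma~\ref{Lem_surface} (ii), almost surely and for all small $\eps$, the measure $\widehat\pi_\eps$ is the sum over $x\in\Xi_0\cap[0,1]$ of the images of Haar measure under the maps
\[
O\longmapsto\Big(\frac{h_x(\eps Ow_i)-h_x(0)}{\eps}\Big)_{i=1}^m .
\]
These maps converge in $C^1$ to $O\mapsto(\langle O^T\nabla h_x(0),w_i\rangle)_{i=1}^m$. By Lemma~\ref{Lem_surface} (iii), $\nabla h_x(0)\ne0$ almost surely. The limiting map is then a submersion outside the null set on which $O^T\nabla h_x(0)$ lies in the span of the $w_i$.

Under these conditions the image measures converge in total variation, cf.\ \cite{ABP99}. Indeed, outside a set of small measure we can split the group into finitely many pieces, on each of which the limiting map extends to a coordinate system, and apply the change of variables formula. Hence $\|\widehat\pi_\eps-\widehat\pi\|\to0$ almost surely, where $\widehat\pi$ is the sum of the limiting image measures.

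To take expectations, let $n_0:=\Xi_0([0,1])$, which bounds the mass of $\widehat\pi$. Choose $O(1/\eps)$ intervals $I$ of length $(2R+1)\eps$ such that each interval $[x-R\eps,x+R\eps]$ with $x\in[0,1]$ lies in one of them. For fixed $O$, the number of tuples counted is at most
\[
n_0+\sum_I\sum_{i=0}^m\Xi_{\eps Ow_i}(I)^{m+1}\,\ind\{\Xi_{\eps Ow_i}(I)\ge2\}.
\]
By \eqref{two points}, the double sum has expectation $O(\eps)$. Therefore
\[
\E\|\widehat\pi_\eps-\widehat\pi\|\le\E\min\big(\|\widehat\pi_\eps-\widehat\pi\|,\,2n_0\big)+O(\eps)\longrightarrow0 .
\]

By Lemma~\ref{Lem_surface} (iii), the measure $\E\,\widehat\pi$ is $1/\sqrt{2\pi}$ times the law of $(\langle g,w_i\rangle/\chi)_{i=1}^m$. The vector $(\langle g,w_i\rangle)_i$ is distributed as a Brownian motion at the times $t_i-t_0$. Formula \eqref{short density} now follows from
\[
\E\big[\chi^me^{-\chi^2L/2}\big]=2^{m/2}\,\Gamma\Big(\frac m2+1\Big)(1+L)^{-\frac m2-1},\qquad L\ge0 .\qedhere
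\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_not Pf}]
Suppose that the process is Pfaffian for $\delta=\eps^2$ along a sequence $\eps\to0$. Consider the points
\[
(y_i,i),\quad i=1,\dots,7,\qquad\text{and}\qquad(c_j,0),\quad j\in\mathcal T,
\]
where $|\mathcal T|=127$. For a non-empty set $A$ of these points, let $f_\eps(A)$ be $\eps^{|A|-1}$ times the correlation function, evaluated after multiplying the spatial coordinates by $\eps$.

If $A$ contains at most one point $(c_j,0)$, then its times are distinct. Theorem~\ref{Thm_short} gives $f_\eps(A)\to f(A)$ in $L^1_{\rm loc}$, with $f(A)$ as in \eqref{short density}. If $A$ contains two or more such points, then the integral of $f_\eps(A)$ over $[-R,R]^{|A|}$ is at most
\[
\frac1\eps\sum_{i=0}^7\E\Big[\Xi(i\eps^2)(I)^{|A|}\,\ind\{\Xi(i\eps^2)(I)\ge2\}\Big]=O(\eps),\qquad I=[-R\eps,R\eps],
\]
by \eqref{two points}. Passing to a subsequence, we may assume that all these convergences hold for almost every $(y,c)$.

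Apply Lemma~\ref{Lem_test} to $\eps$ times the kernel, and use the homogeneity of $\Phi$. It follows that $\Phi$ vanishes at the vector with entries $\sum_T(\prod_{j\in T}z_j)f_\eps(S\cup T)$. In the limit, for almost every $(y,c)$ and all $z$,
\begin{equation}\label{Phi limit}
\Phi\Big(\Big(f(S)+\sum_{j\in\mathcal T}z_j\,\varphi_S(c_j)\Big)_S\Big)=0,\qquad\varphi_S(c):=f\big(S\cup\{(c,0)\}\big).
\end{equation}

Write $S=\{i_1<\dots<i_p\}$. Up to a positive constant,
\[
\varphi_S(c)=\Big(1+L_S+\frac{(c-y_{i_1})^2}{i_1}\Big)^{-\frac p2-1},\qquad L_S:=\sum_{l=2}^p\frac{(y_{i_l}-y_{i_{l-1}})^2}{i_l-i_{l-1}} .
\]
The only singularities of this function in the complex plane are at $y_{i_1}\pm\sqrt{-i_1(1+L_S)}$, where it is unbounded. Distinct sets $S$ with the same minimum give distinct quadratic forms $L_S$. So for almost every $y$, distinct sets have distinct singularities. Continuing a linear relation analytically towards each singularity in turn shows that the $127$ functions $\varphi_S$ are linearly independent.

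Consequently $\det[\varphi_S(c_j)]_{S,j}$ is a non-zero analytic function of $c$, and it is non-zero almost everywhere. The argument of $\Phi$ in \eqref{Phi limit} then ranges over all of $\C^{127}$ as $z$ varies. This contradicts $\Phi\ne0$.
\end{proof}

\section{Derivations of the auxiliary results}\label{Section_derivations}

\subsection{Proof of Proposition~\ref{Prop_signs}}

We write $\sgn\det X=\det X/|\det X|$ and represent the denominator by a Gaussian integral over one vector. The numerator is then averaged with anticommuting variables. This follows the supersymmetry method, which was applied to such ratios for the GinOE in \cite{Fy18}. Here the $k$ auxiliary vectors are not integrated out completely. We keep their Gram matrix as a random variable, and its tightness makes any regularisation of the denominator unnecessary.

Throughout, $\circ$ denotes the entrywise product, and
\[
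\alpha:=a\sqrt N,\qquad D:=\diag(x_i),\qquad Y:=\diag(y_i):=\alpha I+D,\qquad T_{ij}:=\langle w_i,w_j\rangle .
\]
Corresponding entries of $X_i$ and $X_j$ have covariance $1+T_{ij}/(\kappa N)$. Constants may depend on $k$, $a$, $u$ and on the parameter $R$ below, but not on $N$. We take $N$ large.

\subsubsection*{Step 1. A signed measure}
Let $\xi_1,\dots,\xi_k$ be independent standard Gaussian vectors in $\R^N$, independent of the matrices, and let $\phi$ be their common density. Put $v_i:=X_i^{-1}\xi_i$, and let $V$ be the $N\times k$ matrix with columns $v_i$. Define a signed measure on positive definite $k\times k$ matrices by
\[
\mu_N(E):=\E\Big[\prod_i\sgn\det X_i\ \ind\Big\{\frac{V^TV}{\kappa N}\in E\Big\}\Big].
\]
Its total mass is the quantity we want, and its total variation is at most one.

We use the argument of \cite[Section 3]{SST06} to control its tail. For a unit vector $e$, take an orthogonal matrix $O$ with $Oe=e_1$. Then $1/|X_i^{-1}e|$ is the distance from the first row of $OX_i$ to the span of the other rows. Given those rows, it is the modulus of a Gaussian of variance at least one. Hence $\Prob(|X_i^{-1}e|>s)\le1/s$. It follows that $\Prob(|v_i|>s)\le\sqrt N/s$, and so
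\begin{equation}\label{tight}
|\mu_N|\big(\Tr Q>R\big)\le C_0R^{-1/2},
\end{equation}
where $C_0$ depends only on $k$ and $a$.

Given the matrices, $v_i$ has density $|\det X_i|\,\phi(X_iv)$. Therefore $\mu_N$ is the image under $V\mapsto V^TV/(\kappa N)$ of the measure
\begin{equation}\label{V density}
\E\Big[\prod_i\det X_i\ \phi(X_iv_i)\Big]\,dV ,
\end{equation}
in which the $v_i$ are now deterministic. The joint law of the $X_i$ is invariant under simultaneous orthogonal conjugation, so this expectation depends only on $\widehat Q:=V^TV=\kappa NQ$. We may thus take the top $k\times k$ block of $V$ to be $\widehat Q^{1/2}$ and the remaining rows to be zero. The image of $dV$ is a constant multiple of $(\det Q)^{(N-k-1)/2}\,dQ$.

\subsubsection*{Step 2. Gaussian conditioning}
For this fixed $V$, let $\eta_i:=X_iv_i-\xi_i$. The expectation in \eqref{V density} is the density of $\eta$ at zero multiplied by $\E[\prod_i\det X_i\mid\eta=0]$.

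The $N$ rows of the matrix $(\eta_1,\dots,\eta_k)$ are independent, with common covariance
\[
H:=\widehat Q+A,\qquad A:=I+T\circ Q\ \ge\ I .
\]
Moreover $\E\,\eta_i=-y_iv_i$. Hence the density of $\eta$ at zero is
\begin{equation}\label{eta density}
(2\pi)^{-Nk/2}(\det H)^{-N/2}\exp\Big(-\frac12\Tr H^{-1}Y\widehat QY\Big).
\end{equation}

The last $N-k$ columns of the $X_i$ are independent of the first $k$ columns and of $\eta$. For the first $k$ columns we use
\begin{equation}\label{det change}
\det X_i=(\det\widehat Q)^{-1/2}\det\big[X_iv_1,\dots,X_iv_k,X_ie_{k+1},\dots,X_ie_N\big].
\end{equation}
On $\{\eta=0\}$, the vector $X_iv_b$ equals
\[
\zeta_{bi}:=X_iv_b-\eta_b=\xi_b+(x_b-x_i)v_b+\frac1{\sqrt{\kappa N}}\sum_l(w_i^l-w_b^l)\,G_lv_b .
\]
Different coordinates of the family $(\zeta,\eta)$ are independent. Within each coordinate, the covariances of $\zeta_{bi}$ with $\zeta_{cj}$ and with $\eta_c$ are, respectively,
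\[
K^0_{bi,cj}=\delta_{bc}+\langle w_i-w_b,w_j-w_c\rangle Q_{bc},\qquad L_{bi,c}=-\delta_{bc}+\langle w_i-w_b,w_c\rangle Q_{bc}.
\]
Conditionally on $\eta=0$, the coordinates of $\zeta$ remain independent, with covariance and mean
\[
K=K^0-LH^{-1}L^T,\qquad m_{bi}=(x_b-x_i)v_b+\sum_c(LH^{-1})_{bi,c}\,y_c\,v_c .
\]
Only the first $k$ coordinates $m_{bi}(1),\dots,m_{bi}(k)$ of the mean can be non-zero. We collect them in the $k^2\times k^2$ matrix $\mathsf m_{pi,bj}:=\delta_{ij}\,m_{bi}(p)$.

Note that $0\le K\le K^0$ and $\|H^{-1}\|\le\|Q^{-1}\|/(\kappa N)$. For fixed $Q$, it follows that
\begin{equation}\label{K m limit}
K\to K^0,\qquad\frac{\mathsf m_{pi,bj}}{\sqrt{\kappa N}}\to\mathsf m^0_{pi,bj}:=\delta_{ij}(x_b-x_i)(Q^{1/2})_{pb}.
\end{equation}
On $\{\Tr Q\le R\}$, we also have
\begin{equation}\label{K m bound}
\|K\|\le C,\qquad\|\mathsf m\|\le C\sqrt N\,(1+\|Q^{-1}\|).
\end{equation}

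\subsubsection*{Step 3. An exact formula}
Apply Lemma~\ref{Lem_duality} to the matrices on the right-hand side of \eqref{det change}, conditioned on $\eta=0$. The Pfaffian in that lemma splits into one block for the indices $1,\dots,k$ and one block for each larger index. Up to a factor depending only on $N,k,a$, we obtain
\[
\E\Big[\prod_i\det X_i\ \Big|\ \eta=0\Big]=(\det Q)^{-k/2}\,\E_Z\big[P(Z)^{N-k}\,\mathcal R(Z)\big].
\]
Here $Z$ is the complex antisymmetric Gaussian matrix of Lemma~\ref{Lem_duality}, and
\[
\mathcal R(Z):=\Pf\bigg[\frac1{\sqrt{\kappa N}}\begin{pmatrix}I_k\otimes Z^*&\mathsf m\\-\mathsf m^T&K\bullet Z\end{pmatrix}\bigg],\qquad(K\bullet Z)_{bi,cj}:=K_{bi,cj}Z_{ij},
\]
\[
P(Z):=\Pf(\mathcal A+\mathcal B),\qquad\mathcal A:=\begin{pmatrix}Z^*&-\alpha I\\\alpha I&Z\end{pmatrix},\qquad\mathcal B:=\begin{pmatrix}0&-D\\D&\frac{T\circ Z}{\kappa N}\end{pmatrix}.
\]

We use the normal form $Z=U\diag(\sqrt{z_j}\,J_2)_{j=1}^{k/2}\,U^T$. Here $U$ is Haar distributed on $U(k)$ and independent of the $z_j>0$. The $z_j$ have density proportional to $\Delta(z)^4e^{-\sum z_j}$, where $\Delta$ is the Vandermonde product \cite{Hu63}. Define $\lambda_j$ and $h_j$ by
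\[
\alpha^2+z_j=N\lambda_j=N+\sqrt N\,h_j .
\]
The singular values of $\mathcal A$ are the numbers $\sqrt{N\lambda_j}$, each with multiplicity four. Since $\det\mathcal A=\det(\alpha^2+Z^*Z)$, we have
\[
P_0(Z):=\Pf\mathcal A=\pm N^{k/2}\prod_j\lambda_j .
\]
The sign is constant, because the invertible antisymmetric matrices form a connected set. Let
\[
\omega_N(h):=\frac1{\mathcal Z}\,\Delta(h)^4\prod_j\lambda_j^{N-k}e^{-N(\lambda_j-1)}\ind\{\lambda_j>a^2\},\qquad\mathcal Z:=\int_{\R^{k/2}}\Delta(h)^4e^{-|h|^2/2}\,dh .
\]
Combining the above with \eqref{eta density}, we find that $\mu_N$ has density
\begin{equation}\label{exact density}
c_N\,(\det Q)^{-k-\frac12}\,\mathfrak b_N(Q)\,\mathfrak f_N(Q),
\end{equation}
where $c_N$ depends only on $N,k,a$, and
\begin{align}
\mathfrak b_N(Q)&:=\Big(\frac{\det\widehat Q}{\det H}\Big)^{N/2}\exp\Big(\frac{k\alpha^2}2+\alpha\Tr D-\frac12\Tr H^{-1}Y\widehat QY\Big),\\
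\mathfrak f_N(Q)&:=e^{-\alpha\Tr D}\ \E_U\int\Big(\frac{P(Z)}{P_0(Z)}\Big)^{N-k}\mathcal R(Z)\,\omega_N(h)\,dh .\label{def fN}
\end{align}

\subsubsection*{Step 4. Asymptotics of the two factors}

\begin{lem}\label{Lem_b}
For fixed $Q$,
\[
\mathfrak b_N(Q)\longrightarrow\exp\Big(-\frac12\Tr Q^{-1}-\frac12\sum_{i,j}\langle u_i,u_j\rangle Q_{ij}(Q^{-1})_{ij}\Big).
\]
For every $p>0$ and all large $N$, we have $\mathfrak b_N(Q)\le C_p(1+\|Q^{-1}\|)^{-p}$ on $\{\Tr Q\le R\}$.
\end{lem}

\begin{proof}
Since $\widehat QH^{-1}=I-AH^{-1}$,
\[
\log\mathfrak b_N=\frac N2\log\det(I-AH^{-1})+\frac{\alpha^2}2\Tr AH^{-1}+\alpha\Tr DAH^{-1}-\frac12\Tr H^{-1}D\widehat QD .
\]
For fixed $Q$, we have $NH^{-1}\to Q^{-1}/\kappa$. The right-hand side therefore tends to
\[
-\frac{1-a^2}{2\kappa}\Tr AQ^{-1}-\frac12\Tr Q^{-1}DQD ,
\]
which is the asserted exponent.

For the bound, let $\vartheta:=-\log\det(I-AH^{-1})=\log\det(I+A\widehat Q^{-1})$. The eigenvalues of $AH^{-1}$ lie in $(0,1)$ and $A\ge I$, so
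\[
\Tr H^{-1}\le\Tr AH^{-1}\le\vartheta,\qquad\vartheta\ge\log\Big(1+\frac{\|Q^{-1}\|}{\kappa N}\Big).
\]
Also $|\Tr DAH^{-1}|\le C\Tr H^{-1}$ and $\Tr H^{-1}D\widehat QD\ge0$. Hence
\[
\log\mathfrak b_N\le\Big(-\frac{\kappa N}2+C\sqrt N\Big)\vartheta\le-\frac{\kappa N}4\log\Big(1+\frac{\|Q^{-1}\|}{\kappa N}\Big).
\]
As $(1+s/n)^n$ increases with $n$, this gives $\mathfrak b_N\le(1+\|Q^{-1}\|/(4p))^{-p}$ once $\kappa N\ge4p$.
\end{proof}

\begin{lem}\label{Lem_f}
For fixed $Q$,
\[
\mathfrak f_N(Q)\longrightarrow\E_W\bigg[\frac{\Pf\Omega}{(\Pf W)^k}\exp\Big(\frac12\sum_{i,j}\langle u_i,u_j\rangle|W_{ij}|^2\Big)\bigg].
\]
For all large $N$, we have $|\mathfrak f_N(Q)|\le C(1+\|Q^{-1}\|)^{k^2}$ on $\{\Tr Q\le R\}$.
\end{lem}

\begin{proof}
Write $\lambda_*:=\max_j\lambda_j$. By \eqref{K m bound},
\begin{equation}\label{R bound}
|\mathcal R(Z)|\le C(1+\lambda_*)^{k^2/2}(1+\|Q^{-1}\|)^{k^2}.
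\end{equation}

\emph{The region where some $\lambda_j\notin[\frac12,2]$.} Put $\epsilon:=\|\mathcal B\|/\sqrt N$, so that $\epsilon\le C(1+\sqrt{\lambda_*})/\sqrt N$. Weyl's inequality for singular values gives $|P|\le N^{k/2}\prod_j(\sqrt{\lambda_j}+\epsilon)^2$. Thus
\[
\Big|\frac P{P_0}\Big|^{N-k}\omega_N(h)\le C\Delta(h)^4\Big[\prod_j(\sqrt{\lambda_j}+\epsilon)^2e^{1-\lambda_j}\Big]^{N-k}e^{-k\sum_j\lambda_j}.
\]
The expression in square brackets converges uniformly to $\prod_j\lambda_je^{1-\lambda_j}$, which is at most $\sqrt e/2<0.9$ in this region. Since $e^{-\alpha\Tr D}\le e^{C\sqrt N}$, the contribution to \eqref{def fN} is at most $(1+\|Q^{-1}\|)^{k^2}$ times a quantity exponentially small in $N$.

\emph{The region where all $\lambda_j\in[\frac12,2]$.} Here $\|\mathcal A^{-1}\mathcal B\|=O(N^{-1/2})$. From $(P/P_0)^2=\det(I+\mathcal A^{-1}\mathcal B)$ and continuity along $\mathcal A+s\mathcal B$, $0\le s\le1$, we get
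\begin{equation}\label{log expansion}
(N-k)\log\frac P{P_0}=\frac{N-k}2\Big(\Tr\mathcal A^{-1}\mathcal B-\frac12\Tr(\mathcal A^{-1}\mathcal B)^2\Big)+O(N^{-1/2}).
\end{equation}
With $\Pi:=(\alpha^2+ZZ^*)^{-1}$, we have $\Pi^T=(\alpha^2+Z^*Z)^{-1}$ and
\[
\mathcal A^{-1}=\begin{pmatrix}Z\Pi^T&\alpha\Pi\\-\alpha\Pi^T&Z^*\Pi\end{pmatrix},\qquad\Tr\mathcal A^{-1}\mathcal B=2\alpha\Tr\Pi D+\frac{\Tr Z^*\Pi\,(T\circ Z)}{\kappa N}.
\]
Let $\Lambda:=U\diag(h_jI_2)U^*$, so that $N\Pi=(I+\Lambda/\sqrt N)^{-1}$. It follows that \eqref{log expansion} equals $\alpha\Tr D+O(1+|h|)$, uniformly in the region. There we also have $\omega_N(h)\le C\Delta(h)^4e^{-|h|^2/8}$. In view of \eqref{R bound}, this proves the bound on $\mathfrak f_N$ and justifies dominated convergence.

Now fix $U$ and $h$. Then $Z/\sqrt{\kappa N}\to W=UJU^T$, and
\[
\sqrt N\,\mathcal A^{-1}\mathcal B\longrightarrow\begin{pmatrix}aD&-\sqrt\kappa\,WD\\\sqrt\kappa\,W^*D&aD\end{pmatrix}.
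\]
Substituting into \eqref{log expansion}, we find that $e^{-\alpha\Tr D}(P/P_0)^{N-k}$ tends to
\begin{equation}\label{P limit}
\exp\Big(-a\Tr\Lambda D-\frac{a^2}2\Tr D^2+\frac12\sum_{i,j}\big(T_{ij}+\kappa x_ix_j\big)|W_{ij}|^2\Big).
\end{equation}
By \eqref{K m limit} and the Schur complement formula for Pfaffians,
\[
\mathcal R(Z)\longrightarrow\Pf(I_k\otimes W^*)\,\Pf\Big(K^0\bullet W+(\mathsf m^0)^T(I_k\otimes W)\,\mathsf m^0\Big)=\frac{\Pf\Omega}{(\Pf W)^k}.
\]
In the last step we used that $k$ is even, and that the second summand has entries $W_{ij}(x_i-x_b)(x_j-x_c)Q_{bc}$. These supply the spatial part of the inner product in \eqref{def Omega}.

It remains to average \eqref{P limit} with $W$ fixed. The density $\omega_N$ tends to $\Delta(h)^4e^{-|h|^2/2}/\mathcal Z$, which is the eigenvalue density of the Gaussian symplectic ensemble. Multiplying $U$ on the right by a Haar element of $USp(k)$ changes neither the law of $U$ nor the matrix $W$. So, given $W$, the matrix $\Lambda$ is Gaussian with density proportional to $e^{-\Tr\Lambda^2/4}$ on the Hermitian matrices satisfying $\Lambda=W\Lambda^TW^*$. The orthogonal projection of $D$ onto this space is $\frac12(D+WDW^*)$. Hence
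\[
\E\big[e^{-a\Tr\Lambda D}\,\big|\,W\big]=\exp\Big(\frac{a^2}2\Tr D^2+\frac{a^2}2\sum_{i,j}x_ix_j|W_{ij}|^2\Big).
\]
Since $a^2+\kappa=1$ and $T_{ij}+x_ix_j=\langle u_i,u_j\rangle$, the lemma follows.
\end{proof}

\subsubsection*{Step 5. Conclusion}
The matrices $(|W_{ij}|^2)$ and $(Q_{ij}(Q^{-1})_{ij})$ are symmetric and have all row sums equal to one. Therefore
\[
\frac12\sum_{i,j}\langle u_i,u_j\rangle\big(|W_{ij}|^2-Q_{ij}(Q^{-1})_{ij}\big)=-\frac14\sum_{i,j}|u_i-u_j|^2\big(|W_{ij}|^2-Q_{ij}(Q^{-1})_{ij}\big).
\]
By Lemmas~\ref{Lem_b} and~\ref{Lem_f}, the density \eqref{exact density} divided by $c_N$ converges boundedly on $\{\Tr Q\le R\}$. Its limit is the product of \eqref{inverse Wishart} and $\Psi(Q;u)$.

To identify $c_N$, take all $u_i=0$. Then $\mu_N$ is a probability measure, because $k$ is even, and $\Psi\equiv1$. Using \eqref{tight} and letting first $N\to\infty$ and then $R\to\infty$, we see that $c_N$ converges to the normalising constant of \eqref{inverse Wishart}.

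For general $u$, it follows that $\mu_N$ converges in total variation on each set $\{\Tr Q\le R\}$ to $\Psi(\,\cdot\,;u)$ times the law of $Q$. In particular $\E_Q|\Psi(Q;u)|\le1$. A final application of \eqref{tight} shows that the total masses converge. This proves Proposition~\ref{Prop_signs}.\qed

\subsection{Proof of Proposition~\ref{Prop_F}}
For $u\in\R^d$, put
\[
G(u):=G_0+\frac1{\sqrt N}\sum_{l=1}^du^lG_l,\qquad F_N(u):=\frac{\det G(u)}{\det G_0}.
\]
Condition on $G_0$ and use its singular value decomposition. Since the other matrices are invariant under left and right orthogonal multiplication, $F_N$ has the same law as $F_{r^{(N)}}$. By Lemma~\ref{Lem_F}, $F_N$ converges to $F$ in distribution.

Let $c:=(1+|u|^2/N)^{1/2}$. The pair $(G_0,G(u)/c)$ is exchangeable, so $1/F_N(u)$ has the same law as $c^{-2N}F_N(u)$. Hence $1/F_N(u)$ is tight, and $F(u)\ne0$ almost surely. The signs therefore converge jointly in distribution. For even $k$, the factor $\det G_0$ does not affect their product. We conclude by applying Proposition~\ref{Prop_signs} with $a=0$, $x_i=0$ and $w_i=u_i$.\qed

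\subsection{Proof of Lemma~\ref{Lem_surface}}
(i) The set $\Sigma$ is determined by the signs of $F$ on any countable dense set, and it is unchanged if all signs are reversed. Up to such a reversal, the law of these signs is determined by their even moments. By Proposition~\ref{Prop_F}, the even moments depend only on mutual distances.

(ii) The zero set of a non-zero real analytic function on $\R^d$ consists of a relatively open part, which is a smooth hypersurface, and countably many submanifolds of dimension at most $d-2$ \cite{BM88}. Near a point of the first part, $\Sigma$ is either empty or equal to that hypersurface. Apply Sard's theorem to the projection along a given direction. It shows that, for each realisation of $F$, almost every line in that direction is regular. By Fubini's theorem and (i), each given line is almost surely regular.

On each connected open set disjoint from $\Sigma$, either $F\ge0$ throughout or $F\le0$ throughout. Where $\Sigma$ is a smooth hypersurface, these signs are opposite on its two sides, by the definition of $\Sigma$. By Proposition~\ref{Prop_F}, $F$ almost surely does not vanish identically on the given line. This proves (ii).

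(iii) Let $\Sigma^\circ$ be the set of points near which $\Sigma$ is a smooth hypersurface, and let $n=(n_1,n')\in\R\times\R^{d-1}$ be its unit normal, defined up to sign. Consider the expected surface measure of $\Sigma^\circ$, marked by $\pm n$. By the area formula, the integral of $|n_l|$ over $\Sigma^\circ\cap[0,1]^d$ is the average number of intersections with unit segments in the $l$-th coordinate direction. By (i) and (ii), it has mean $1/\sqrt{2\pi}$. So the expected measure is locally finite. By (i), it is a constant multiple of the product of Lebesgue measure and the uniform measure on normals.

The slope of $\Sigma$ is $\nabla h=-n'/n_1$. By translation invariance and the area formula again, the left-hand side of (iii) is proportional to $\E[|n_1|\,\psi(-n'/n_1)]$, with $n$ uniform on the sphere. Represent $n$ as the direction of a standard Gaussian vector $(g_1,g)$, whose length is independent of its direction. The last expectation is then proportional to $\E[|g_1|\,\psi(-g/g_1)]$, and hence to $\E\,\psi(g/\chi)$. Taking $\psi=1$ fixes the constant.\qed

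\subsection{Proof of Lemma~\ref{Lem_test}}
Consider the polynomial map $(c,\mathcal K')\mapsto(c\Pf\mathcal K'_S)_S$, where $c\in\C$ and $\mathcal K'$ is an antisymmetric $14\times14$ matrix. It maps $\C^{92}$ to $\C^{127}$, so some non-zero polynomial $\Phi$ vanishes on its image. The image is a cone, so we may take $\Phi$ homogeneous.

Let the $z_j$ be small and non-zero, and put $\mathcal D:=\mathcal K_{\mathcal T}+\diag(z_j^{-1}J_2)$. This matrix is invertible. Denote by $\mathcal K_{S,\mathcal T}$ the block with rows in $S$ and columns in $\mathcal T$. Expanding the Pfaffian in the $z_j^{-1}$, we see that \eqref{def vS} equals
\[
\Big(\prod_jz_j\Big)\Pf\begin{pmatrix}\mathcal K_S&\mathcal K_{S,\mathcal T}\\\mathcal K_{\mathcal T,S}&\mathcal D\end{pmatrix}=\Big(\prod_jz_j\Big)\Pf\mathcal D\ \Pf\big(\mathcal K_S-\mathcal K_{S,\mathcal T}\mathcal D^{-1}\mathcal K_{\mathcal T,S}\big).
\]
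This has the form $c\Pf\mathcal K'_S$ with $c$ and $\mathcal K'$ independent of $S$, so $\Phi(v)=0$. Since $\Phi(v)$ is a polynomial in $z$, it vanishes for all $z$.\qed

\appendix

\section{Fixed-time results and a duality formula}\label{Appendix}

We use two known facts about the GinOE. First, the explicit formula of \cite[Corollary 4.3]{EKS94} shows that the density of real eigenvalues tends to $1/\sqrt{2\pi}$, uniformly on $[-b\sqrt N,b\sqrt N]$ for each $b<1$. Since $M(s)$ is $\sqrt s$ times a GinOE matrix, this gives
\begin{equation}\label{EKS limit}
\lim_{N\to\infty}\E\,\Xi_N(t)(I)=\frac{|I|}{\sqrt{2\pi}}
\end{equation}
for all $a\in(-1,1)$, $t\ge0$ and bounded intervals $I$.

Second, for $a=0$ and even $N$, the process $\Xi_N(0)$ converges to a Pfaffian point process whose kernel consists of $\erfc$ and its first two derivatives \cite{FN07}, \cite[Corollary 9]{BS09}. This kernel is bounded. By Theorem~\ref{Thm_process}, the limit has the law of $\Xi(t)$ for every $t$. Writing $n_I:=\Xi(t)(I)$, we obtain
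\begin{equation}\label{factorial}
\E\big[n_I(n_I-1)\cdots(n_I-p+1)\big]\le C_p|I|^p .
\end{equation}

The following lemma is a version of the duality for products of GinOE characteristic polynomials in \cite{SW08,TZ14}. We include the proof because we need general means and column covariances.

\begin{lem}\label{Lem_duality}
Let $A_1,\dots,A_k$ be jointly Gaussian real $N\times N$ matrices with
\[
\Cov\big(A_i(p,b),A_j(q,c)\big)=\delta_{pq}\,\mathsf C_{bi,cj},
\]
and let $\mathsf M_{pi,bj}:=\delta_{ij}\,\E A_i(p,b)$. Let $Z$ be an antisymmetric $k\times k$ matrix whose entries above the diagonal are independent standard complex Gaussians, so that $\E|Z_{ij}|^2=1$. Then
\[
\E\Big[\prod_{i=1}^k\det A_i\Big]=\pm\,\E_Z\Pf\begin{pmatrix}I_N\otimes Z^*&\mathsf M\\-\mathsf M^T&\mathsf C\bullet Z\end{pmatrix},
\]
where $(\mathsf C\bullet Z)_{bi,cj}=\mathsf C_{bi,cj}Z_{ij}$ and the sign depends only on $N$ and $k$.
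\end{lem}

\begin{proof}
Up to a fixed sign, $\prod_i\det A_i$ is the Berezin integral of $\exp(\sum\theta_{pi}A_i(p,b)\psi_{bi})$ over anticommuting variables $\theta_{pi}$ and $\psi_{bi}$. The Gaussian average of the integrand is
\[
\exp\Big(\theta^T\mathsf M\psi-\sum_{i<j}\Theta_{ij}\Upsilon_{ij}\Big),\qquad\Theta_{ij}:=\sum_p\theta_{pi}\theta_{pj},\quad\Upsilon_{ij}:=\sum_{b,c}\mathsf C_{bi,cj}\psi_{bi}\psi_{cj}.
\]
The elements $\Theta_{ij}$ and $\Upsilon_{ij}$ are even, nilpotent and antisymmetric in $i,j$. Hence
\begin{align*}
\exp\Big(-\sum_{i<j}\Theta_{ij}\Upsilon_{ij}\Big)&=\E_Z\exp\Big(\sum_{i<j}\big(Z_{ij}\Upsilon_{ij}-\overline{Z_{ij}}\,\Theta_{ij}\big)\Big)\\
&=\E_Z\exp\Big(\frac12\theta^T(I_N\otimes Z^*)\theta+\frac12\psi^T(\mathsf C\bullet Z)\psi\Big).
\end{align*}
The exponent is now quadratic in $(\theta,\psi)$, and its Berezin integral is the stated Pfaffian.
\end{proof}

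\begin{thebibliography}{99}

\bibitem{ABP99} D. E. Alexandrova, V. I. Bogachev and A. Yu. Pilipenko, \emph{On the convergence in variation of induced measures}, Sb. Math. \textbf{190} (1999), 1229--1245.

\bibitem{BM88} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{BCG22} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.

\bibitem{BR05} A. Borodin and E. M. Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem{BS09} A. Borodin and C. D. Sinclair, \emph{The Ginibre ensemble of real random matrices and its scaling limits}, Comm. Math. Phys. \textbf{291} (2009), 177--224.

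\bibitem{BCH24} P. Bourgade, G. Cipolloni and H. Hacques, \emph{Fluctuations for non-Hermitian dynamics}, arXiv:2409.02902.

\bibitem{BD20} P. Bourgade and G. Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab. Theory Related Fields \textbf{177} (2020), 397--464.

\bibitem{BF25} S.-S. Byun and P. J. Forrester, \emph{Progress on the study of the Ginibre ensembles}, Springer, 2025.

\bibitem{Dy62} F. J. Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. \textbf{3} (1962), 1191--1198.

\bibitem{EKS94} A. Edelman, E. Kostlan and M. Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. \textbf{7} (1994), 247--267.

\bibitem{EM98} B. Eynard and M. L. Mehta, \emph{Matrices coupled in a chain: I. Eigenvalue correlations}, J. Phys. A \textbf{31} (1998), 4449--4456.

\bibitem{FN07} P. J. Forrester and T. Nagao, \emph{Eigenvalue statistics of the real Ginibre ensemble}, Phys. Rev. Lett. \textbf{99} (2007), 050603.

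\bibitem{Fy18} Y. V. Fyodorov, \emph{On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry}, Comm. Math. Phys. \textbf{363} (2018), 579--603.

\bibitem{Fy26} Y. V. Fyodorov, \emph{Microscopic parametric correlations and spectral rigidity in the non-Hermitian threefold way}, arXiv:2609.13434.

\bibitem{FL26} Y. V. Fyodorov and B. Lacroix-A-Chez-Toine, \emph{Parametric correlations in non-Hermitian quantum chaos: random matrix approach}, arXiv:2606.20824.

\bibitem{GPT16} L. C. Garc\'ia del Molino, K. Pakdaman and J. Touboul, \emph{Real eigenvalues of non-symmetric random matrices: transitions and universality}, arXiv:1605.00623.

\bibitem{GP23} S. Gavrilova and L. Petrov, \emph{Tilted biorthogonal ensembles, Grothendieck random partitions, and determinantal tests}, arXiv:2305.17747.

\bibitem{Hu63} L. K. Hua, \emph{Harmonic analysis of functions of several complex variables in the classical domains}, Amer. Math. Soc., 1963.

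\bibitem{RR09} J. A. Ram\'irez and B. Rider, \emph{Diffusion at the random matrix hard edge}, Comm. Math. Phys. \textbf{288} (2009), 887--906.

\bibitem{SST06} A. Sankar, D. A. Spielman and S.-H. Teng, \emph{Smoothed analysis of the condition numbers and growth factors of matrices}, SIAM J. Matrix Anal. Appl. \textbf{28} (2006), 446--476.

\bibitem{SW08} H.-J. Sommers and W. Wieczorek, \emph{General eigenvalue correlations for the real Ginibre ensemble}, J. Phys. A \textbf{41} (2008), 405003.

\bibitem{TYZ12} R. Tribe, S. K. Yip and O. Zaboronski, \emph{One dimensional annihilating and coalescing particle systems as extended Pfaffian point processes}, Electron. Commun. Probab. \textbf{17} (2012), no.~40.

\bibitem{TZ11} R. Tribe and O. Zaboronski, \emph{Pfaffian formulae for one dimensional coalescing and annihilating systems}, Electron. J. Probab. \textbf{16} (2011), 2080--2103.

\bibitem{TZ14} R. Tribe and O. Zaboronski, \emph{The Ginibre evolution in the large-$N$ limit}, J. Math. Phys. \textbf{55} (2014), 063304.

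\bibitem{TZ23} R. Tribe and O. Zaboronski, \emph{Averages of products of characteristic polynomials and the law of real eigenvalues for the real Ginibre ensemble}, arXiv:2308.06841.

\end{thebibliography}

\end{document}
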